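\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\hh}{{\sf H}}
\newcommand{\pout}{P_{\rm out}}
\newcommand{\dout}{d_{\rm out}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Diversity-Multiplexing Tradeoff in Doubly Dispersive\\
Channels with Finite Block Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the diversity-multiplexing tradeoff of Rayleigh fading
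channels that spread the signal in both delay and Doppler. The analysis treats
the channel matrix itself, where earlier work used a diagonal approximation.
For a single-antenna channel with $Q$ fading coefficients and block length $L$,
we show that the matched filter bound $d(r)=Q(1-r)$ is attained whenever the
paths lie in a delay-Doppler rectangle of at most $L$ grid points. For the basis
expansion model, and for almost every choice of fractional Doppler shifts, it is
attained if and only if $Q\le L$. With $m$ antennas at one end and $n\ge m$ at
the other, and a block longer than an explicit threshold, the tradeoff is the
piecewise linear curve through the points $(i,(Qn-i)(m-i))$. In all these cases
uncoded QAM with almost any fixed unitary precoder achieves the tradeoff within
one block.
\end{abstract}

\section{Introduction}

A doubly dispersive channel delivers several copies of the transmitted signal,
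each with its own delay and Doppler shift. It is the standard model of a
high-mobility link, and it is the channel for which orthogonal time frequency
space (OTFS) modulation~\cite{Hadani} and affine frequency division multiplexing
(AFDM)~\cite{Bemani} were designed. Suppose that the channel has $Q$ fading
coefficients. A receiver that could collect all of their energy without
interference would see the tradeoff $d(r)=Q(1-r)$ between diversity gain $d$ and
multiplexing gain $r$~\cite{ZT}. This paper asks when that matched filter bound
can be reached in a block of finite length $L$, and what replaces it when there
are several antennas.

The case of a fixed rate, $r=0$, is well studied. Ma and Giannakis~\cite{MG}
obtained diversity $Q$ with a redundant precoder. Surabhi, Augustine and
Chockalingam~\cite{Surabhi} showed that uncoded OTFS has asymptotic diversity
one and that a phase rotation restores full diversity. Bemani, Ksairi and
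Kountouris~\cite{Bemani} obtained diversity $Q$ with AFDM. These are pairwise
error analyses for a fixed constellation, and they do not give the tradeoff at
$r>0$.

For $r>0$ the existing theory concerns time-invariant or parallel channels.
Grokop and Tse~\cite{GT} treated the scalar inter-symbol interference (ISI)
channel, and Medles and Slock~\cite{MS} its multi-antenna version. The closest
work to ours is that of Coronel and B\"olcskei~\cite{CB}; see also~\cite{MB}.
They consider selectivity in both time and frequency and arrive at the same
curves as we do. Their first step, however, replaces the channel by a parallel
one, using approximate eigenfunctions. As Section~\ref{sec:versus} explains,
this step does not preserve high-SNR exponents in general. A tradeoff for OTFS
is also discussed in the tutorial text~\cite{TUB}. Thus the formulas below are
the expected ones. To our knowledge they have not been proved at any $r>0$ for
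a channel whose path operators fail to commute, and their range of validity
has not been known.

We prove that the single-antenna tradeoff is $Q(1-r)$ under an explicit
underspread condition (Theorem~\ref{th:siso}). For the standard models this
condition is $Q\le L$, and it is also necessary. The same inequality, in the
form of an area bound, governs whether a time-varying channel can be
identified~\cite{PW}. For multi-antenna channels we obtain the entire tradeoff
once $L$ exceeds an explicit threshold (Theorem~\ref{th:mimo}), which we do not
claim to be sharp.

One step of our proof resembles an idea of Tajer and Nosratinia~\cite{TN}. They found the
fixed-rate diversity of frequency-domain equalizers in ISI channels by counting
the DFT bins that are in a deep fade. Each faded bin costs one unit of
diversity until the channel's degrees of freedom are used up, and this price
does not depend on the block length. A doubly dispersive channel has no such
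bins. Each of its taps, taken alone, does have them: they are the time samples
of that tap. We carry out a similar count for one tap and then show that it controls
the whole channel. The second step adapts Nadel's use of multiplier ideals and
finite symmetry groups in complex geometry~\cite{Nadel}.

Section~\ref{sec:system} gives the model and definitions.
Sections~\ref{sec:siso} and~\ref{sec:mimo} analyze single-antenna and
multi-antenna links. Section~\ref{sec:examples} works out examples, and
Section~\ref{sec:conclusion} discusses what remains open. Two lemmas are proved
in the appendices.

\section{System Description}
\label{sec:system}

\subsection{Doubly Dispersive vs.\ Parallel Channels}
\label{sec:versus}

With a cyclic prefix, every realization of an ISI channel is diagonalized by the
DFT. Its modes are linear functions of the fading coefficients, so they are
jointly Gaussian and their fades can be counted directly. Delays and Doppler
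shifts do not commute, and in general no fixed basis diagonalizes a channel that
has both. When the spreads are small, a suitable basis makes the channel nearly
diagonal. The neglected interference is then a small fraction of the signal, but
this fraction does not decrease with the SNR. Outage, on the other hand, is
decided by singular values that tend to zero as a power of the SNR. A fixed
perturbation can change their behavior completely, so we work with the exact
matrix.

\subsection{Transmission Model}

Consider a channel with memory $\nu$ and a block of length $L>\nu$, preceded by
a cyclic prefix. After the prefix is removed, the received block is
\begin{equation}\label{eq:model}
 y=\sqrt{\rho}\,Hx+w,\qquad H=\sum_{l=0}^{\nu}\diag(h_l)\,\Pi^l .
\end{equation}
Here $\rho$ is the SNR, $w\sim\mathcal{CN}(0,I)$, and $\Pi$ is the cyclic shift
$(\Pi x)(t)=x(t-1)$. The vector $h_l=(h_l(0),\dots,h_l(L-1))$ is the time
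evolution of tap $l$. It lies in a fixed subspace $\cC_l\subseteq\C^L$ of
dimension $Q_l$. Taps with $Q_l=0$ are ignored, and on the other taps no sample
$h_l(t)$ is identically zero. We write
\[
 V=\bigoplus_l\cC_l,\qquad Q=\dim V=\sum_lQ_l .
\]
The fading vector $g=(h_l)_l$ is zero-mean circularly symmetric Gaussian with a
nonsingular covariance on $V$. The receiver knows $H$ and the transmitter does
not.

The main instance is the \emph{multipath model}
\begin{equation}\label{eq:paths}
 H=\sum_{s=0}^{Q-1}g_sT_s,\qquad T_s=D^{k_s}\Pi^{l_s},\qquad
 D^k=\diag\big(e^{\jj2\pi kt/L}\big)_{t=0}^{L-1}.
\end{equation}
The delays $l_s\in\{0,\dots,\nu\}$ are integers, and the Doppler shifts
$k_s\in[0,K]$ are real, with $K<L$. A common Doppler offset is immaterial. The
pairs $(l_s,k_s)$ are distinct and at most $L$ paths share a delay, so the $T_s$
are linearly independent. The \emph{basis expansion model} is the case in which
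the paths fill the grid $\{0,\dots,\nu\}\times\{0,\dots,K\}$. With
$\omega=e^{\jj2\pi/L}$ we have
\begin{equation}\label{eq:comm}
 D\,\Pi\,D^{-1}=\omega\Pi,\qquad \Pi^{-1}D\,\Pi=\omega D .
\end{equation}

The count of fades enters through one parameter. For a set $F$ of time instants,
let $\rk_l(F)$ be the rank of the functionals $h\mapsto h(t)$, $t\in F$, on
$\cC_l$. Let $\zeta$ be the smallest number, not less than $1$, such that
\begin{equation}\label{eq:zeta}
 |F|\le\zeta\,\rk_l(F)
\end{equation}
for every tap $l$ and every set $F$ on which some nonzero element of $\cC_l$
vanishes. Thus $\zeta$ is the largest number of nulls that a tap can acquire per
linear constraint. If any $Q_l$ samples of tap $l$ are linearly independent, for
every $l$, then $\zeta=1$.

\subsection{Diversity Analysis}

The following definitions also apply with $n_t$ transmit and $n_r$ receive
antennas, when $H$ is $Ln_r\times Ln_t$. We put $M=Ln_t$ and impose
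$\E\|x\|^2\le M$. The notation $f(\rho)\doteq\rho^a$ means that
$\log f(\rho)/\log\rho\to a$. The letter $C$ denotes positive constants that do
not depend on $\rho$ or on the channel realization.

A codeword occupies one block. A family of codes has multiplexing gain $r$ if
its size is $\doteq\rho^{Lr}$. Its diversity gain is
$\liminf(-\log P_{\rm err}/\log\rho)$, where $P_{\rm err}$ is the average error
probability. The supremum over all families is the optimal tradeoff $d^*(r)$.
The outage probability and its exponent are
\[
 \pout(r)=\Pr\big[\det(I+\rho H^\hh H)<\rho^{Lr}\big],\qquad
 \dout(r)=-\lim_{\rho\to\infty}\frac{\log\pout(r)}{\log\rho}.
\]
We take $0<r<\min(n_t,n_r)$ throughout. An upper or lower bound on $\dout$ is
understood to hold for the upper or lower limit, respectively.

For a polynomial $f$ on a complex vector space, $\lct_v(f)$ is the supremum of
those $c$ for which $|f|^{-2c}$ is integrable near the point $v$. It is called
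the log canonical threshold, or complex singularity exponent~\cite{DK}.

\begin{remark}\label{rem:polar}
Let $f$ be homogeneous of degree $e$ on $\C^N$, let $g$ be a nonsingular
Gaussian vector, and let $c>0$. In polar coordinates one sees that the following
are equivalent: (i) $\E|f(g)|^{-2c}<\infty$; (ii) $|f|^{-2c}$ is integrable near
the origin; (iii) $ce<N$ and $|f|^{-2c}$ is locally integrable away from the
origin.
\end{remark}

\section{Diversity Analysis of Single-Antenna Links}
\label{sec:siso}

Since $\det(I+\rho H^\hh H)\ge\rho^L|\det H|^2$, we have
\begin{equation}\label{eq:chernoff}
 \E\det(I+\rho H^\hh H)^{-c}\le\rho^{-cL}\,\E|\det H|^{-2c}.
\end{equation}
The task is therefore to find which negative moments of $\det H$ are finite. By
Remark~\ref{rem:polar}, $c<Q/L$ is necessary. We show that it is also sufficient
for an underspread channel.

\subsection{Outage Analysis}

We begin with a single tap, for which $\det H=\pm\prod_th(t)$. The next lemma
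resembles the count of~\cite{TN}, but treats all fade depths at once. In algebraic terms it
is a known bound for hyperplane arrangements~\cite{Mustata}.

\begin{lemma}\label{lem:count}
The polynomial $\prod_{t=0}^{L-1}h(t)$ on $\cC_l$ has $\lct\ge1/\zeta$ at every
nonzero point.
\end{lemma}

\begin{proof}
Fix $h^0\neq0$ and let $F$ be its set of nulls, which we may assume nonempty. In
a small neighborhood of $h^0$, the samples outside $F$ are bounded away from
zero and the samples in $F$ have modulus at most $1$. Divide the neighborhood
into finitely many cells according to the ordering of $|h(t)|$, $t\in F$.

In one cell, scan $F$ from the weakest sample to the strongest. Keep an instant
whenever its functional is linearly independent of those already kept. This
gives $t_1,\dots,t_p$. Let $F_i$ be the set of instants in $F$ whose functionals
lie in the span of those at $t_1,\dots,t_i$, with $F_0=\emptyset$. Then $F_p=F$,
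and $|F_i|\le\zeta i$ by~\eqref{eq:zeta}.

Put $\alpha_i=-\log|h(t_i)|$, so that
$\alpha_1\ge\dots\ge\alpha_p\ge\alpha_{p+1}:=0$. An instant of
$F\setminus F_{i-1}$ is not scanned before $t_i$, so its sample has modulus at
least $|h(t_i)|$. Summation by parts gives
\[
 -\sum_{t\in F}\log|h(t)|\le\sum_{i=1}^p\big(|F_i|-|F_{i-1}|\big)\alpha_i
 =\sum_{i=1}^p|F_i|(\alpha_i-\alpha_{i+1})\le\zeta\sum_{i=1}^p\alpha_i .
\]
Hence $\prod_t|h(t)|^{-2c}\le C\prod_i|h(t_i)|^{-2c\zeta}$ on the cell. The
$h(t_i)$ are part of a linear coordinate system on $\cC_l$, so the right side is
integrable when $c\zeta<1$.
\end{proof}

The following lemma takes us from one tap to many.

\begin{lemma}\label{lem:lift}
Let $V=\bigoplus_lV_l$ have dimension $Q$, and let $\gamma$ be the linear map
that multiplies $V_l$ by $\omega_l$, where the $\omega_l$ are distinct and
nonzero. Let $f$ be a homogeneous polynomial of degree $L$ with
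$f\circ\gamma=f$. Suppose that $\lct_v(f|_{V_l})\ge c_0>0$ for every $l$ and
every nonzero $v\in V_l$. Then, for a nonsingular Gaussian vector $g$ in $V$,
\[
 \E|f(g)|^{-2c}<\infty\qquad\text{for }0<c<\min\{c_0,\,Q/L\}.
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:lift}.
\end{proof}

We say that the channel is \emph{underspread} if at least one of the following
holds:
\begin{itemize}
\item[(U1)] $\zeta Q\le L$;
\item[(U2)] the channel has the form~\eqref{eq:paths}, with integer Doppler
shifts and $(\nu+1)(K+1)\le L$.
\end{itemize}
Either condition implies $Q\le L$.

\begin{theorem}[Negative Moments]\label{th:moment}
For every channel~\eqref{eq:model}, $\E|\det H|^{-2c}$ is finite when
$0<c<\min\{1/\zeta,Q/L\}$. For an underspread channel it is finite for all
$0<c<Q/L$.
\end{theorem}

\begin{proof}
The polynomial $f=\det H$ is homogeneous of degree $L$ on $V$. By
\eqref{eq:comm}, conjugating $H$ by $D$ multiplies tap $l$ by $\omega^l$, and it
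leaves $f$ unchanged. The numbers $\omega^l$ are distinct because $\nu<L$. On
$V_l=\cC_l$ we have $f=\pm\prod_th_l(t)$. Lemmas~\ref{lem:count}
and~\ref{lem:lift} now give the first claim, and with it the second claim
under~(U1).

Under (U2), conjugate instead by $D\,\Pi^{-(\nu+1)}$. This multiplies $T_s$ by
$\omega^{l_s+(\nu+1)k_s}$. The exponents are distinct integers in $[0,L-1]$;
this is the path separation used in AFDM~\cite{Bemani}. Take the summands to be
the lines $\C T_s$. Since $T_s$ is invertible, $f$ has no zero on such a line
except the origin. Thus Lemma~\ref{lem:lift} applies with any $c_0$.
\end{proof}

\begin{theorem}[Outage Probability]\label{th:outage}
\leavevmode
\begin{itemize}
\item[(a)] If the channel is underspread, then $\dout(r)=Q(1-r)$ for $0<r<1$.
\item[(b)] If $Q>L$, then $\dout(r)\le L(1-r)<Q(1-r)$ for $1-1/L<r<1$. If also
$\zeta=1$, then $\dout(r)=L(1-r)$ on this interval.
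\end{itemize}
\end{theorem}

\begin{proof}
Whenever $\E|\det H|^{-2c}$ is finite, Markov's inequality
and~\eqref{eq:chernoff} give
\[
 \pout(r)\le\rho^{cLr}\,\E\det(I+\rho H^\hh H)^{-c}\le C\rho^{-cL(1-r)} .
\]
By Theorem~\ref{th:moment} we may let $c\uparrow Q/L$ in case (a), and
$c\uparrow1$ in case (b) when $\zeta=1$. This proves both lower bounds on
$\dout$.

For the upper bound in (a), the event $\|H\|^2\le\frac12\rho^{r-1}$ implies
outage once $\rho^r>2$. Its probability is $\doteq\rho^{-Q(1-r)}$.

In case (b) we have $Q\ge2$, so the singular matrices form a hypersurface in
$V$. Take a small compact piece of it around a smooth point. The
$\epsilon$-neighborhood of this piece has probability at least $\epsilon^2/C$.
On it $\|H\|\le C$, and the least singular value of $H$ is at most $C\epsilon$.
Put $\alpha=L(1-r)<1$ and $\epsilon^2=\delta\rho^{-\alpha}$. Then
\[
 \det(I+\rho H^\hh H)\le(1+C\rho)^{L-1}(1+C\delta\rho^{1-\alpha})
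 <\rho^{L-\alpha}=\rho^{Lr}
\]
for a small fixed $\delta$ and all large $\rho$. Hence $\dout(r)\le\alpha$.
\end{proof}

The next corollary evaluates $\zeta$ for the usual channel models.

\begin{corollary}\label{cor:cases}
In the multipath model, $\zeta=1$ in each of the following cases:
\begin{itemize}
\item[(i)] the basis expansion model;
\item[(ii)] distinct delays, with arbitrary real Doppler shifts;
\item[(iii)] prime $L$ and integer Doppler shifts, with arbitrary support;
\item[(iv)] any delays, with Lebesgue almost every choice of real Doppler
shifts.
\end{itemize}
In these cases $\dout(r)=Q(1-r)$ for all $0<r<1$ if and only if $Q\le L$. For
arbitrary real Doppler shifts and $K>0$ we have $\zeta\le\lceil K\rceil$, so
that $L\ge Q\lceil K\rceil$ is sufficient.
\end{corollary}

\begin{proof}
For (i)--(iv) it suffices to show that, within each tap, every $Q_l\times Q_l$
minor of the matrix $[e^{\jj2\pi k_st/L}]_{t,s}$ is nonzero. In case (i) the
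minor is a Vandermonde determinant with distinct nodes. In case (ii) it is a
single exponential. In case (iii) it is nonzero by Chebotarev's theorem, which
states that all minors of a DFT matrix of prime order are nonzero~\cite{Tao}. In
case (iv) it is a nonzero polynomial in the numbers $e^{\jj2\pi k_s/L}$, so it
vanishes only on a null set. Theorem~\ref{th:outage} gives the equivalence.

For the last claim we use the following bound
\cite[Part~III, Problem~206.2]{PS}. A nonzero sum of $N$ exponentials
$a_se^{\jj\lambda_sz}$, whose real frequencies lie in an interval of length $B$,
has at most $N-1+B\tau/(2\pi)$ zeros in a real interval of length $\tau$. Let
$F$ be as in~\eqref{eq:zeta}, with $i=\rk_l(F)\ge1$. Then $i<Q_l$, and some
nonzero combination of $i+1$ of the exponentials of tap $l$ vanishes on $F$.
Hence $|F|\le i+K(L-1)/L$. As $|F|$ is an integer,
$|F|\le i+\lceil K\rceil-1\le i\lceil K\rceil$.
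\end{proof}

\subsection{Error Probability Analysis}

We now bound $d^*(r)$ from both sides. The two lemmas of this subsection hold
for any number of antennas. The first is the outage bound
of~\cite[Lemma~5]{ZT}.

\begin{lemma}[Upper Bound]\label{lem:fano}
For $0<\delta<r$ we have $d^*(r)\le\dout(r-\delta)$.
\end{lemma}

\begin{proof}
The input covariance is at most $MI$. So the mutual information for a given $H$
is at most $\log\det(I+\rho H^\hh H)+M\log M$. On the outage event for
$r-\delta$, Fano's inequality shows that the conditional error probability is at
least $\delta/r-o(1)$. Thus $P_{\rm err}\ge(\delta/r-o(1))\pout(r-\delta)$.
\end{proof}

For achievability we use \emph{precoded QAM}. Fix an $M\times M$ unitary matrix
$A$. Let $q$ be the least power of two with $q\ge\max\{2,\rho^{r/(2n_t)}\}$. We
send $x=Aa/q$, where the real and imaginary parts of the entries of $a$ range
over $\{-\frac{q-1}2,\dots,\frac{q-1}2\}$ in unit steps. The power constraint
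holds, and there are $q^{2M}\doteq\rho^{Lr}$ codewords. Detection is by maximum
likelihood. The proof below uses Gallager's bounding device~\cite{Gallager}.

\begin{lemma}[Lower Bound]\label{lem:qam}
Suppose that $0<\beta\le1$ and
$\E\det(I+\rho H^\hh H)^{-\beta}\le C\rho^{-\eta}$ for all $\rho\ge1$. Then, for
Haar almost every $A$, precoded QAM has diversity gain at least
$\eta-\beta Lr$ for every $r$.
\end{lemma}

\begin{proof}
By the union and Chernoff bounds, $P_{\rm err}$ is at most
\[
 U(q,\rho,A)=\E_H\min\Big\{1,\ \sum_v
 \exp\Big(-\frac{\rho\|HAv\|^2}{4q^2}\Big)\Big\},
\]
where $v$ runs over the nonzero Gaussian integer vectors with
$\|v\|\le\sqrt{2M}\,q$.

Let $A$ be Haar distributed. Then $Av=\|v\|u$ with $u$ uniform on the unit
sphere. For $z\sim\mathcal{CN}(0,I_M)$, the norm and direction of $z$ are
independent. Hence, for fixed $H$ and $\tau>0$,
\[
 \det(I+\tau H^\hh H)^{-1}=\E_ze^{-\tau\|Hz\|^2}
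 \ge\Pr[\|z\|\le1]\ \E_ue^{-\tau\|Hu\|^2}.
\]
Take $\tau=\lambda\rho$, where $\lambda=\|v\|^2/(4q^2)\le M$. Since
$\det(I+\lambda\rho H^\hh H)\ge(\lambda/M)^M\det(I+\rho H^\hh H)$, the average
over $A$ of the sum in $U$ is at most
\[
 \frac{C}{\det(I+\rho H^\hh H)}\sum_v\Big(\frac q{\|v\|}\Big)^{2M}
 \le\frac{C\,q^{2M}\log(2q)}{\det(I+\rho H^\hh H)} .
\]
The function $\min\{1,x\}$ is concave and is at most $x^\beta$. Therefore
\[
 \E_AU(q,\rho,A)\le C\,b(q,\rho),\qquad
 b(q,\rho)=\big(q^{2M}\log(2q)\big)^\beta\rho^{-\eta}.
\]
It follows that
\[
 \sum_{i,k\ge1}\frac{U(2^i,2^k,A)}{i^2k^2\,b(2^i,2^k)}
\]
has a finite mean, and so is finite for almost every $A$. For such an $A$ we
have $U(2^i,2^k,A)\le C_A\,i^2k^2\,b(2^i,2^k)$ for all $i,k$. Since $U$
decreases in $\rho$, we may round $\rho$ down to a power of two. The claim
follows from $q^{2M}\doteq\rho^{Lr}$.
\end{proof}

\begin{theorem}[Single-Antenna Tradeoff]\label{th:siso}
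For an underspread channel,
\[
 d^*(r)=Q(1-r),\qquad 0<r<1,
\]
and precoded QAM with almost any $A$ achieves this for all $r$. If $\zeta=1$ and
$Q>L$, then $d^*(r)=L(1-r)$ for $1-1/L<r<1$. In particular, when $\zeta=1$ the
matched filter bound is attained at all $r$ if and only if $Q\le L$.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{th:outage} and Lemma~\ref{lem:fano},
with $\delta\downarrow0$. For the lower bounds, let $c$ increase to
$\min\{1,Q/L\}$ along a sequence. By Theorem~\ref{th:moment}
and~\eqref{eq:chernoff}, Lemma~\ref{lem:qam} applies with $\beta=c\le1$ and
$\eta=cL$. It gives diversity gain $cL(1-r)$. The countably many exceptional
sets of precoders together have measure zero.
\end{proof}

\section{Multi-Antenna Diversity}
\label{sec:mimo}

With $n_t$ transmit and $n_r$ receive antennas, the multipath model becomes
\[
 H=\sum_{s=0}^{Q-1}G_s\otimes T_s ,
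\]
where the entries of the $n_r\times n_t$ matrices $G_s$ form a zero-mean
circularly symmetric Gaussian vector with nonsingular covariance. Put
$m=\min(n_t,n_r)$ and $n=\max(n_t,n_r)$. We consider two settings.
\begin{itemize}
\item[(M1)] The Doppler shifts are integers. We set $\kappa_s=k_s$ and
$\Lambda=\max\{1,\nu,K\}$.
\item[(M2)] The delays are distinct and the Doppler shifts are arbitrary. We set
$\kappa_s=0$ and $\Lambda=\max\{1,\nu\}$.
\end{itemize}
In both settings the integer pairs $(l_s,\kappa_s)$ are distinct and lie in
$[0,\Lambda]^2$. By~\eqref{eq:comm}, for any $L$-th roots of unity
$\xi_1,\xi_2$ there is a unitary $W$ such that
\begin{equation}\label{eq:sym}
 WT_sW^{-1}=\xi_1^{l_s}\xi_2^{\kappa_s}\,T_s\qquad\text{for all }s.
\end{equation}
Transposing $H$ preserves its singular values, the unitarity of the $T_s$, and
property~\eqref{eq:sym}. Our estimates of $\det(I+\rho H^\hh H)$ use nothing
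else about the $T_s$, so in deriving them we may assume that $G_s$ is
$n\times m$.

Number the paths so that the distinct integers $\mu_s=l_s+(\nu+1)\kappa_s$
increase with $s$. Stack $G_0,\dots,G_{Q-1}$ into a $Qn\times m$ matrix $G$, so
that $G_{ab}=G_s(i,b)$ for $a=ns+i$, $0\le i<n$ and $0\le b<m$. The $p$-th
\emph{diagonal} of $G$ consists of the entries with $a-b=p$. Let $e_p$ be its
length. There are two diagonals of each length $1,\dots,m-1$ and $Qn-m+1$
diagonals of length $m$.

A diagonal occupies $e_p\le n$ consecutive rows. Its entries therefore involve
$e_p$ distinct indices $i$, forming a set $I_p$, and $e_p$ distinct indices $b$,
forming a set $B_p$. Define
\[
 f_p(G)=\det\Big(\sum_sG_s[I_p,B_p]\otimes T_s\Big).
\]
This is a minor of $H$ of order $Le_p$.

\begin{lemma}\label{lem:minors}
If $L\ge mnQ\Lambda$ and $0<c<1/L$, then $\big|\prod_pf_p\big|^{-2c}$ is
integrable near $G=0$.
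\end{lemma}

\begin{proof}
See Appendix~\ref{app:minors}.
\end{proof}

\begin{theorem}[Multi-Antenna Tradeoff]\label{th:mimo}
Assume (M1) or (M2), and let $L\ge n_tn_rQ\Lambda$. Then $d^*(r)=\dout(r)$ is
the piecewise linear function through the points
\[
 \big(i,\ (Qn-i)(m-i)\big),\qquad i=0,\dots,m .
\]
Precoded QAM with almost any $A$ achieves it for all $r$.
\end{theorem}

\begin{proof}
For the converse we compare with the stacked matrix $G$, as in~\cite{CB}. Since
the $T_s$ are unitary, $H^\hh H\preceq Q\,(G^\hh G)\otimes I_L$. Hence
\[
 \pout(r)\ge\Pr\big[\det(I+Q\rho\,G^\hh G)<\rho^r\big].
\]
The density of $G$ is at least a constant times that of an i.i.d.\ Gaussian
matrix of smaller variance. The outage exponent of an i.i.d.\ $Qn\times m$
Rayleigh channel is the stated curve~\cite{ZT}. So this curve bounds $\dout$
from above. By Lemma~\ref{lem:fano} and continuity it also bounds $d^*$.

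For achievability, fix $i\in\{0,\dots,m-1\}$ and consider the diagonals with
$e_p>i$. Their number and their total length are
\[
 \theta_i=Qn+m-1-2i,\qquad J_i=Qnm-i(i+1).
\]
Let $\Phi_i$ be the product of their polynomials $f_p$. The other $f_p$ are
bounded near the origin. So Lemma~\ref{lem:minors} and Remark~\ref{rem:polar}
give $\E|\Phi_i(G)|^{-2c}<\infty$ for $0<c<1/L$. By the Cauchy--Binet formula,
$\det(I+\rho H^\hh H)\ge\rho^{Le_p}|f_p|^2$ for each $p$. Multiplying these
inequalities over the chosen diagonals, we obtain
\[
 \E\det(I+\rho H^\hh H)^{-c\theta_i}
 \le\rho^{-cLJ_i}\,\E|\Phi_i(G)|^{-2c}\le C\rho^{-cLJ_i}.
\]
Moreover $c\theta_i\le1$, because $\theta_i\le mnQ\le L$. Apply Markov's
inequality and Lemma~\ref{lem:qam}, and let $c\uparrow1/L$ along a sequence.
Both $\dout(r)$ and the diversity gain of precoded QAM are then at least
$J_i-\theta_ir$. This linear function equals $(Qn-r)(m-r)$ at $r=i$ and at
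$r=i+1$, so it is the stated curve on $[i,i+1]$.
\end{proof}

\section{Examples}
\label{sec:examples}

The smallest doubly dispersive basis expansion model has $\nu=K=1$, so that
$H=g_{00}I+g_{01}D+g_{10}\Pi+g_{11}D\Pi$. Expanding the determinant of this
cyclic bidiagonal matrix gives
\[
 \det H=g_{00}^L-(-g_{01})^L-(-g_{10})^L+g_{11}^L .
\]
This polynomial is irreducible, whereas the determinant of a parallel channel is
a product of linear forms. Its zero set is smooth away from the origin. So
$\E|\det H|^{-2c}$ is finite exactly when $c<\min\{1,4/L\}$, which confirms
Theorem~\ref{th:moment} in this case. The tradeoff is $4(1-r)$ for every
$L\ge4$. For $L=2$ and i.i.d.\ gains, $H$ is an i.i.d.\ $2\times2$ matrix used
at multiplexing gain $2r$. Its outage exponent is $2(1-r)$ for
$r>1/2$~\cite{ZT}, in agreement with Theorem~\ref{th:outage}(b).

The inequality $Q\le L$ alone is not sufficient for every support. Let
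$L\equiv2\pmod4$ with $L\ge6$, and take the three paths $D^{L/2}$, $\Pi^{L/2}$
and $D^{L/2}\Pi^{L/2}$. The first two are anticommuting involutions. Therefore
$H$ is unitarily equivalent to $L/2$ copies of
\[
 \begin{bmatrix}g_0&g_1+g_2\\ g_1-g_2&-g_0\end{bmatrix}.
\]
Near the hypersurface $g_0^2+g_1^2=g_2^2$, half of the modes fade together. The
argument for Theorem~\ref{th:outage}(b) then gives $\dout(r)\le2(1-r)<3(1-r)$
for $r>1/2$. Here the spread is about a quarter of $L^2$ and $\zeta=L/2$, so
neither (U1) nor (U2) holds.

Finally, consider a frame with $L=1024$, $\nu=15$ and $K=8$. The single-antenna
tradeoff is $Q(1-r)$ for every set of paths on the grid. The same is true for
every set of at most $128$ paths with arbitrary fractional Doppler shifts. With
two antennas at each end, Theorem~\ref{th:mimo} covers every set of at most $17$
paths on the grid.

\section{Discussion and Conclusion}
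\label{sec:conclusion}

We have shown that the interference caused by delay and Doppler spread costs an
underspread single-antenna link nothing in the diversity-multiplexing tradeoff.
For the standard models there are two regimes. When $Q\le L$ the matched filter
bound holds at every multiplexing gain, and a longer block gives no improvement
unless it resolves more fading coefficients. When $Q>L$ the slope of the
tradeoff near $r=1$ is set by the block length. The optimal tradeoff is achieved
by a linear modulation that depends on neither the SNR nor the channel
realization.

The rates above exclude the cyclic prefix. Counting it replaces $r$ by
$r(L+\nu)/L$ in each formula. No other guard symbols are needed.

Several questions remain open. For $Q>L$ we have determined only the last
segment of the tradeoff. The multi-antenna threshold $L\ge n_tn_rQ\Lambda$ is
sufficient, but we have not found the smallest block length that works. Our
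model has integer delays and a nonsingular covariance across the taps, so it
does not cover fractional delays that tie the taps together linearly. Lastly,
Lemma~\ref{lem:qam} concerns almost every precoder. It does not decide whether
the particular transforms of OTFS or AFDM achieve the tradeoff without coding.

\appendix

\section{Proof of Lemma~\ref{lem:lift}}
\label{app:lift}

We use two published results.

\medskip\noindent
\emph{Restriction}~\cite[Proposition~2.2]{DK}. If $Y$ is a linear subspace on
which $f$ is not identically zero, and $v\in Y$, then
$\lct_v(f)\ge\lct_v(f|_Y)$.

\medskip\noindent
\emph{Nadel vanishing}~\cite{Nadel},~\cite[Theorem~9.4.8]{Laz}. Let $f\neq0$ be
homogeneous of degree $L$ in $Q$ variables, and let $c>0$ be rational with
$cL<Q$. On $X=\PP^{Q-1}$, let $\cJ\subseteq\cO_X$ be the sheaf of holomorphic
germs $u$ for which $|u|^2|f|^{-2c}$ is locally integrable. Then $\cJ$ is a
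coherent ideal sheaf, and $H^i(X,\cJ)=0$ for all $i\ge1$. (This is the general
theorem for the anticanonical bundle $\cO_X(Q)$, which exceeds
$c\,\mathrm{div}f$ by an ample class.)

\medskip
Fix a rational $c$ with $0<c<\min\{c_0,Q/L\}$, and let $Z$ be the subscheme of
$X=\PP(V)$ defined by $\cJ$. Its support is the set of points near which
$|f|^{-2c}$ is not integrable. By Remark~\ref{rem:polar} it suffices to prove
that $Z$ is empty. Suppose that it is not.

Since $f\circ\gamma=f$, the map $\gamma$ preserves $Z$. It acts by pullback on
the cohomology of each sheaf $\cO_Z(k)$. Define
\[
 \chi(k)=\sum_i(-1)^i\tr\big(\gamma^*\mid H^i(Z,\cO_Z(k))\big),
 \qquad k\in\mathbb Z .
\]
We compute $\chi(0)$ in two ways.

First, consider the exact sequence $0\to\cJ\to\cO_X\to\cO_Z\to0$. We have
$H^0(X,\cO_X)=\C$, and both $\cO_X$ and $\cJ$ have no higher cohomology. Hence
$\cO_Z$ has no higher cohomology, and $H^0(Z,\cO_Z)$ is spanned by the constant
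$1$. This constant is nonzero because $Z$ is nonempty, and it is fixed by
$\gamma^*$. Thus $\chi(0)=1$.

Second, the hypothesis and the restriction theorem show that $Z$ is disjoint
from every $\PP(V_l)$. Let $U_l$ be the space of linear forms that vanish on
$V_l$. These forms have no common zero on $Z$. So the Koszul complex
\[
 \cdots\to\wedge^2U_l\otimes\cO_Z(k-2)\to U_l\otimes\cO_Z(k-1)\to\cO_Z(k)\to0
\]
is exact. Its maps commute with $\gamma^*$, and alternating sums of traces are
additive in exact sequences. Therefore
\[
 \sum_i(-1)^i\tr\big(\gamma^*\mid\wedge^iU_l\big)\,\chi(k-i)=0
 \qquad\text{for all }k .
\]
The eigenvalues of $\gamma^*$ on $U_l$ are the $\omega_{l'}$ with $l'\ne l$,
each with multiplicity $\dim V_{l'}$. Writing $(S\chi)(k)=\chi(k-1)$, we can
state the last identity as
\[
 \pi_l(S)\chi=0,\qquad
 \pi_l(z)=\prod_{l'\ne l}(1-\omega_{l'}z)^{\dim V_{l'}} .
\]
Every root of these polynomials is of the form $1/\omega_l$, and
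$\pi_l(1/\omega_l)\ne0$ because the $\omega_l$ are distinct. So the $\pi_l$ have
no common root, and there are polynomials $\sigma_l$ with
$\sum_l\sigma_l\pi_l=1$. Hence $\chi=\sum_l\sigma_l(S)\pi_l(S)\chi=0$. This
contradicts $\chi(0)=1$.\qed

\section{Proof of Lemma~\ref{lem:minors}}
\label{app:minors}

We first extract from each $f_p$ a part whose leading monomial is a power of the
$p$-th diagonal. Diagonal leading terms are a standard device for determinantal
ideals~\cite{Sturmfels}. We then return to $f_p$ by averaging over a scaling of
the paths. We use the following published result.

\medskip\noindent
\emph{Semicontinuity}~\cite[Main Theorem~0.2(3)]{DK}. If holomorphic functions
$F_\tau$ converge to $F_0$ uniformly near the origin, then
$\liminf_\tau\lct_0(F_\tau)\ge\lct_0(F_0)$.

\medskip\noindent
\textbf{Step 1: leading monomials.}
Let $u_p$ be the product of the entries on diagonal $p$. If all other entries of
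$G$ are set to zero, the matrix that defines $f_p$ has exactly one nonzero block
in each block row and block column. That block is an entry of the diagonal times
some $T_s$. Hence $u_p^L$ occurs in $f_p$ with a nonzero coefficient, and it is
the only monomial of $f_p$ formed from diagonal $p$ alone. Also, every monomial
of $f_p$ has exactly $L$ factors $G_s(i,b)$ for each $i\in I_p$, and exactly $L$
factors for each $b\in B_p$.

Attach the label $\mu_s$ to each entry of $G_s$. Below, sums over a monomial run
over its $Le_p$ factors, with multiplicity. Let $f_p^\circ$ consist of those
terms of $f_p$ that have the same value of $\sum\mu$ as $u_p^L$. We claim that
among the monomials of $f_p^\circ$, $u_p^L$ is the unique one that minimizes
first $\sum\mu^2$ and then $\sum(a-b)^2$.

Diagonal $p$ begins in a block $G_s$ and ends in a block $G_{s'}$ with
$s'\in\{s,s+1\}$. Every label satisfies $(\mu-\mu_s)(\mu-\mu_{s'})\ge0$, with
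equality only for these blocks. The number of factors and $\sum\mu$ are fixed.
So $\sum\mu^2$ is smallest exactly when all factors come from these blocks, and
the number from each block is then the same as in $u_p^L$. The sums $\sum i$ and
$\sum b$ are the same for all monomials of $f_p$. Since $a=ns+i$, a monomial
that minimizes $\sum\mu^2$ therefore has $\sum(a-b)=Le_p\,p$. By strict
convexity, $\sum(a-b)^2\ge Le_p\,p^2$, with equality only if all factors lie on
diagonal $p$. This proves the claim.

Give the entry $G_{ab}$ of block $s$ the weight $w_{ab}=N\mu_s^2+(a-b)^2$, with
$N$ a large integer. Then $u_p^L$ is the unique monomial of least weight in
$f_p^\circ$. The diagonals partition $G$. So $\prod_{a,b}G_{ab}^L$ is the unique
monomial of least weight, say $w_0$, in
\[
 F=\prod_pf_p^\circ .
\]
As $\tau\to0$, the polynomial
$F_\tau(G)=\tau^{-w_0}F\big((\tau^{w_{ab}}G_{ab})_{a,b}\big)$ converges to a
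nonzero multiple of $\prod_{a,b}G_{ab}^L$, whose threshold at the origin is
$1/L$. Also $\lct_0(F_\tau)=\lct_0(F)$ for $\tau\ne0$. By semicontinuity,
$\lct_0(F)\ge1/L$. Since $F$ is homogeneous,
\begin{equation}\label{eq:F}
 \int_{\|G\|\le1}|F(G)|^{-2c}\,dG<\infty\qquad\text{for }0<c<1/L,
\end{equation}
where $\|G\|$ is the Frobenius norm.

\medskip\noindent
\textbf{Step 2: an estimate for polynomials of small degree.}
Let $R(X_1,X_2)$ have degree at most $L$ in each variable, and let $\|R\|$ be
its maximum modulus on $|X_1|=|X_2|=1$. For $0<c<1/L$ we claim that
\begin{equation}\label{eq:remez}
 \int_{|X_1|,|X_2|\le2^L}|R|^{-2c}\le C\,\|R\|^{-2c},
\end{equation}
with $C$ independent of $R$.

In one variable, write $R=R_0\prod_k(X-z_k)$. Every coefficient of $R$ has
modulus at most $|R_0|\prod_k(1+|z_k|)$. Because $cL<1$, the integral of
$\big(|X-z|/(1+|z|)\big)^{-2cL}$ over $|X|\le2^L$ is bounded uniformly in $z$.
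There are at most $L$ factors, so H\"older's inequality gives
$\int|R|^{-2c}\le C|R_*|^{-2c}$ for every coefficient $R_*$ of $R$.

In two variables, apply this first in $X_1$. Take $R_*$ to be the polynomial in
$X_2$ that contains the largest coefficient of $R$. Then apply it in $X_2$. The
largest coefficient is comparable to $\|R\|$, which proves~\eqref{eq:remez}.

\medskip\noindent
\textbf{Step 3: averaging.}
For $\xi=(\xi_1,\xi_2)\in\C^2$, let $G^\xi$ be obtained by multiplying each
block $G_s$ by $\xi_1^{l_s}\xi_2^{\kappa_s}$. Conjugate the matrix that defines
$f_p$ by $I\otimes W$, with $W$ as in~\eqref{eq:sym}. This shows that
$f_p(G^\xi)$ is unchanged when $\xi_1$ or $\xi_2$ is multiplied by an $L$-th
root of unity. Its degree in each of these variables is at most $Le_p\Lambda$.
Hence
\[
 f_p(G^\xi)=R_{p,G}(\xi_1^L,\xi_2^L),
\]
where $R_{p,G}$ has degree at most $e_p\Lambda$ in each variable. The product
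$R_G=\prod_pR_{p,G}$ has degree at most $mnQ\Lambda\le L$ in each variable.

Setting $\xi=(z,z^{\nu+1})$ multiplies $G_s$ by $z^{\mu_s}$. So $f_p^\circ(G)$
is one of the coefficients of the resulting polynomial in $z$, and
$|f_p^\circ(G)|\le\|R_{p,G}\|$. A product of nonzero polynomials is nonzero, so
compactness gives $\prod_p\|R_{p,G}\|\le C\|R_G\|$. Thus
\begin{equation}\label{eq:FR}
 |F(G)|\le C\,\|R_G\| .
\end{equation}

Let $\Phi=\prod_pf_p$ and $\Omega=\{\xi:1\le|\xi_1|,|\xi_2|\le2\}$. For
$\xi\in\Omega$, the map $G\mapsto G^\xi$ does not decrease norms and has a
uniformly bounded Jacobian. Therefore
\[
 \int_{\|G\|\le1}|\Phi(G)|^{-2c}\,dG
 \le C\int_{\|G\|\le1}|\Phi(G^\xi)|^{-2c}\,dG .
\]
Average this over $\xi\in\Omega$. The substitution $X_k=\xi_k^L$ is
$L^2$-to-one, and its Jacobian is bounded below on $\Omega$. By Tonelli's
theorem, \eqref{eq:remez} and~\eqref{eq:FR},
\[
 \int_{\|G\|\le1}|\Phi(G)|^{-2c}\,dG
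 \le C\int_{\|G\|\le1}\|R_G\|^{-2c}\,dG
 \le C\int_{\|G\|\le1}|F(G)|^{-2c}\,dG .
\]
The last integral is finite by~\eqref{eq:F}.\qed

\end{document}
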